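# Reverse time migration for non-local rough surfaces: ghosts, resolution and the slope threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the reconstruction, from far-field data, of an unbounded rough surface given by a bounded function with Lipschitz constant $L<1$. The surface may be non-local or periodic, and its height may be any number of wavelengths. We analyse a reverse time migration (RTM) functional for the full nonlinear problem, in two and three dimensions. For a sound-soft surface and a single frequency, the image is close to $1$ at the flat points of the surface. Far from the surface its modulus is at most $L$, up to an aperture error that can be made arbitrarily small. It follows that a fixed number of wave numbers not exceeding $K$ determine the surface to within $C/K$, even at a fixed positive noise level. For small slopes and noise level $\varepsilon$, one wave number $k$ gives the error $C(L+\varepsilon)/k$. No method can improve these orders, and for every $L>1$ the image can have a ghost as bright as a true reflector. With pulses, the bound $C/K$ also holds for sound-hard and penetrable surfaces.

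## 1 Introduction

Migration methods image a reflecting surface by sending the recorded waves back into a known medium. We ask whether the bright points of such an image really lie on the surface when multiple scattering is present.

Let $n\in\{2,3\}$ and write $x=(x',x_n)$. Let $\mathcal L_L$ be the set of bounded functions on $\mathbb R^{n-1}$ with Lipschitz constant at most $L$. For $f\in\mathcal L_L$ put
$$\Gamma=\{x_n=f(x')\},\qquad \Omega=\{x_n>f(x')\},$$
and let $\nu$ be the upward unit normal. Let $\mathbb S_\pm$ be the open upper and lower halves of the unit sphere $\mathbb S$. We call $q\in L^2(\mathbb S)$ *admissible* if it vanishes near the equator, and we set
$$H_kq(x)=(2\pi)^{-\frac{n-1}2}\int_{\mathbb S}e^{ik\theta\cdot x}q(\theta)\,ds(\theta).$$
For an admissible $\varphi\in L^2(\mathbb S_-)$, the total field $u=H_k\varphi+u^s$ above a sound-soft surface satisfies
$$
\begin{cases}
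\Delta u+k^2u=0&\text{in }\Omega,\\
u=0&\text{on }\Gamma,\\
\hat u^s(\xi,x_n)=\hat u^s(\xi,h)\,e^{i\beta(x_n-h)}&\text{for }x_n\ge h>\sup f .
\end{cases}\tag{1.1}
$$
Here the hat is the unitary Fourier transform in $x'$, and $\beta=\sqrt{k^2-|\xi|^2}$ has nonnegative real and imaginary parts. The part of $u^s$ with $|\xi|<k$ has the form $H_k(S_k\varphi)$ with $S_k\varphi\in L^2(\mathbb S_+)$. The reflection operator $S_k$ is our far-field datum. It contains no evanescent waves, and it can be computed from the field on any plane above $\Gamma$.

The direct problem was solved by Chandler-Wilde and Monk [5]. For the inverse problem, Chen, Chen and Huang [6] analysed RTM for bounded obstacles through the Helmholtz–Kirchhoff identity. Li, Wu and Yang [10] extended this analysis to locally rough surfaces, and left non-local surfaces and diffraction gratings as open problems. Related functionals have been studied for unbounded surfaces [11, 12] and for periodic structures [4, 7].

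These works express the image through an auxiliary scattering problem whose data are a point spread function. A peak on the surface is then expected from the shape of that function. This reasoning does not exclude *ghosts*, that is, bright points far from the surface. Indeed, the image for a grating can contain infinitely many artefacts [7]. Rigorous localization is known for the linearized problem [14], and for smooth convex obstacles at high frequency [13]. The method of [1] requires a small and smooth deformation of a plane.

In this paper we prove localization for the nonlinear problem, with constants that depend on neither the frequency nor the height of the surface. Our functional $I_k(z,e)$ is a far-field RTM functional with smooth angular weights. It tests for a reflector at the point $z$ with normal $e$, and a plane mirror gives the value $1$. The central result, Theorem 2.3, states that
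$$|I_k(z,e)|^2\le L^2+C\delta+C_\ell\,(1+k\,\mathrm{dist}(z,\Gamma))^{-\ell}\tag{1.2}$$
for all $L<1$ and all $\ell$, where $\delta$ is the width of the weights. Thus the slope of the surface bounds the brightness of every ghost. From (1.2) we derive reconstructions with errors of optimal order.

The proof rests on the Rellich identity, which [5] uses with the vertical multiplier. This identity says that the force on the surface equals the momentum lost by the wave, a relation also used in wavefront shaping [9]. The new step is to take as multiplier the *mirror image* of $e$ in the vertical axis. A ghost needs two separate patches of the surface. For $L<1$, a ghost of full strength would require each patch to supply more than half of the available momentum.

Section 2 treats sound-soft surfaces, and Section 3 treats sound-hard and penetrable surfaces. Section 4 shows that the error bounds and the threshold $L=1$ are sharp. Section 5 lists what remains open.

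## 2 The RTM for sound-soft rough surfaces

### 2.1 The imaging functional

For $0\le L<1$ put
$$\mathcal N_L=\{e\in\mathbb S:|e'|\le Le_n\},\qquad \gamma=\frac{1-L^2}{1+L^2}=\cos(2\arctan L).$$
Then $\nu\in\mathcal N_L$ almost everywhere, and $e\cdot\tilde e\ge\gamma$ for all $e,\tilde e\in\mathcal N_L$.

Fix $0<\delta\le\gamma(1-L^2)/12$ and a weight $\psi\in C^\infty(\mathbb S)$ with
$$\|\psi\|=1,\qquad \operatorname{supp}\psi\subset\{|\theta-e_n|\le\delta,\ \theta_1>0\}.$$
We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\mathbb S)$. Let $Q_e$ be a rotation, depending continuously on $e\in\mathbb S_+$, with $Q_ee_n=e$. Let $\sigma_e$ be the reflection in $e^\perp$. Define
$$\psi_e=\psi\circ Q_e^{-1},\qquad\varphi_e=\psi_e\circ\sigma_e,\qquad \varphi_{z,e}=e^{-ik\theta\cdot z}\varphi_e,\qquad\psi_{z,e}=e^{-ik\theta\cdot z}\psi_e .$$
The density $\varphi_{z,e}$ gives an incoming beam focused at $z$. The density $\psi_{z,e}$ gives its image in a mirror through $z$ with normal $e$. The one-sided support of $\psi$ keeps the two beams apart away from $z$. Weighting the data by direction in this way is familiar from beam migration [8].

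The measured operator $S_k^\varepsilon$ is assumed to satisfy $\|S_k^\varepsilon-S_k\|\le\varepsilon$ in operator norm. We shall see that $S_k$ is an isometry, so $\varepsilon$ is a relative noise level. Put
$$\lambda=\sqrt{(1+L^2)/2},\qquad\tau=(1+\lambda)/2,\qquad\varepsilon_0=(1-\lambda)/4 .$$

**Algorithm 1 (RTM for sound-soft rough surfaces).** The data are $S_k^\varepsilon$ for $k$ in a finite set $\mathcal K$.

- *Migration.* For $z\in\mathbb R^n$ and $e\in\mathcal N_L$, back-propagate the response to $\varphi_{z,e}$ to the point $z$ with the weight $\overline{\psi_e}$:
$$I_k^\varepsilon(z,e)=-\langle S_k^\varepsilon\varphi_{z,e},\psi_{z,e}\rangle.\tag{2.1}$$
- *Selection.* Let $\mathcal B$ be the set of $z$ such that $|I_k^\varepsilon(z,e)|\ge\tau$ for some $e\in\mathcal N_L$ and some $k\in\mathcal K$. Return
$$f^\star(x')=\inf_{z\in\mathcal B}\big(z_n+L|x'-z'|\big).$$

If $S_k^\varepsilon$ has the kernel $S(\theta,d)$, then (2.1) is the usual cross-correlation
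$$-\iint e^{ik(\theta-d)\cdot z}\,\overline{\psi_e(\theta)}\,S(\theta,d)\,\varphi_e(d)\,ds(d)\,ds(\theta).$$
No direct problem has to be solved. We write $I_k$ for the functional with exact data, so that $|I_k^\varepsilon-I_k|\le\varepsilon$. Unless stated otherwise, constants depend only on $n$, $L$, $\psi$ and the displayed indices.

### 2.2 The resolution analysis

Replacing $f$ by $kf(\cdot/k)$ and $z$ by $kz$ preserves $\mathcal L_L$ and reduces the wave number to $1$. We therefore take $k=1$ in the lemmas and proofs of this subsection, and drop the index.

For admissible $q$, the wave $Hq$ and its derivatives are square integrable on each horizontal strip. Fix $h>\sup f$. Let $V_h$ be the space of $H^1$ functions on $\Omega_h=\Omega\cap\{x_n<h\}$ that vanish on $\Gamma$. We use the following result [5, Theorem 4.1], valid for every $L$. For each $G\in V_h^*$ there is a unique $u\in V_h$ with
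$$\int_{\Omega_h}(\nabla u\cdot\nabla\bar v-u\bar v)\,dx-i\int\beta\,\hat u(\xi,h)\overline{\hat v(\xi,h)}\,d\xi=G(v)\qquad(v\in V_h),\tag{2.2}$$
and
$$\|u\|_{V_h}\le C(1+h-\inf f)^3\|G\|.\tag{2.3}$$
Problem (1.1) corresponds to $G(v)=-2i\int_{|\xi|<1}\varphi(\xi,-\beta)e^{-i\beta h}\,\overline{\hat v(\xi,h)}\,d\xi$.

On the plane $x_n=h$ and for $|\xi|<1$ we have
$$\hat u=\beta^{-1}\big(\varphi\, e^{-i\beta h}+S\varphi\,e^{i\beta h}\big),\qquad \partial_n\hat u=i\big(-\varphi\, e^{-i\beta h}+S\varphi\,e^{i\beta h}\big).\tag{2.4}$$
Here $\varphi$ and $S\varphi$ are evaluated at $(\xi,-\beta)$ and $(\xi,\beta)$, and $d\xi=\beta\,ds$. For $|\xi|>1$ we have $\partial_n\hat u=-|\beta|\hat u$. The imaginary part of (2.2) with $v=u$ gives $\|S\varphi\|=\|\varphi\|$. Hence $S$ extends to an isometry on $L^2(\mathbb S_-)$.

**Lemma 2.1.** *Let $f\in\mathcal L_L$, with $L$ arbitrary, and let $u$ solve (1.1). There is $\rho\in L^2(\Gamma)$ with the following properties.*

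*(i) Let $V=H(q_-+q_+)+w$, where $q_\pm\in L^2(\mathbb S_\pm)$ are admissible and $w\in C_c^\infty(\mathbb R^n)$. Then*
$$\int_\Gamma\rho\overline V\,ds=\langle\varphi,q_-\rangle-\langle S\varphi,q_+\rangle+\frac i2\int_\Omega u\,\overline{(\Delta+1)w}\,dx.\tag{2.5}$$

*(ii) If $m\in\mathbb S$ and $m_n\ge L|m'|$, then*
$$\int_\Gamma(m\cdot\nu)|\rho|^2ds\le\frac12\int_{\mathbb S_+}(m\cdot\theta)|S\varphi|^2ds-\frac12\int_{\mathbb S_-}(m\cdot\theta)|\varphi|^2ds\le\|\varphi\|^2.\tag{2.6}$$

*Proof.* Take the plane $x_n=h$ above the support of $w$. Suppose first that $f$ is smooth with bounded derivatives. Then $u\in H^2(\Omega_h)$ by elliptic regularity, and we set $\rho=\frac i2\partial_\nu u$. By (2.4) and Parseval's identity,
$$\int_{x_n=h}(\overline V\partial_nu-u\,\partial_n\overline V)\,dx'=2i\big(\langle S\varphi,q_+\rangle-\langle\varphi,q_-\rangle\big).$$
Green's formula in $\Omega_h$ now gives (2.5).

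The vector field $X=2\operatorname{Re}\big((m\cdot\nabla\bar u)\nabla u\big)-(|\nabla u|^2-|u|^2)m$ is divergence free, and $X\cdot\nu=(m\cdot\nu)|\partial_\nu u|^2$ on $\Gamma$. Its flux through $x_n=h$ is
$$\int\Big(2(m'\cdot\xi)\operatorname{Im}(\overline{\hat u}\,\partial_n\hat u)+m_n\big(|\partial_n\hat u|^2+(1-|\xi|^2)|\hat u|^2\big)\Big)d\xi .$$
The integrand vanishes for $|\xi|>1$. By (2.4), the flux equals $2\int(m\cdot\theta)|S\varphi|^2ds-2\int(m\cdot\theta)|\varphi|^2ds$. This proves (2.6), with equality in the first step.

For general $f$ we approximate the surface from above, as in [5]. Mollifying $f$ and adding small constants gives smooth $f_j\in\mathcal L_L$ with $f_j\ge f$, $f_j\to f$ uniformly and $\nabla f_j\to\nabla f$ almost everywhere. The solutions $u_j$, extended by zero, are bounded in $V_h$ by (2.3). Every weak limit satisfies (2.2) for test functions vanishing near $\Gamma$, and these are dense in $V_h$. Hence $u_j\rightharpoonup u$ and $S_j\varphi\rightharpoonup S\varphi$. The latter convergence is strong, because all the norms equal $\|\varphi\|$.

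Regard $\rho_j$ as a function of $x'$. By (2.6) with $m=e_n$, the $\rho_j$ are bounded in $L^2(dx')$. Let $\rho$ be a weak limit of a subsequence. The functions $V(x',f_j(x'))\sqrt{1+|\nabla f_j|^2}$ converge strongly in $L^2(dx')$, so (2.5) passes to the limit. Finally, $(m\cdot\nu_j)\,ds=(m_n-m'\cdot\nabla f_j)\,dx'$. These weights are nonnegative and bounded, and they converge almost everywhere. Thus (2.6) follows from weak lower semicontinuity. ∎

The next lemma bounds a narrow beam on $\Gamma$ with an almost exact constant.

**Lemma 2.2.** *Let $f\in\mathcal L_L$ with $L<1$, and let $e\in\mathcal N_L$. If $q$ is supported in $\{|\theta-e|\le\delta\}$ or in $\{|\theta+e|\le\delta\}$, then*
$$\int_\Gamma(e\cdot\nu)|Hq|^2ds\le(1-\delta/\gamma)^{-1}\|q\|^2 .$$

*Proof.* By complex conjugation it suffices to treat the first cap, which is compact in $\mathbb S_+$. Let $C_*$ be the best constant in the inequality. It is finite by the trace theorem, since $\Gamma$ lies in a strip.

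Put $v=Hq$ and $W=H((\theta-e)q)$, so that $\nabla v=i\,v\,e+iW$. The field $\operatorname{Im}(\bar v\nabla v)$ is divergence free, and its flux through a horizontal plane is $\|q\|^2$. Hence
$$\int_\Gamma(e\cdot\nu)|v|^2ds=\|q\|^2-\operatorname{Re}\int_\Gamma\bar v\,W\cdot\nu\,ds .$$
Applying the definition of $C_*$ to each component of $W$ gives $\int_\Gamma(e\cdot\nu)|W|^2ds\le C_*\delta^2\|q\|^2$. Since $e\cdot\nu\ge\gamma$, the Cauchy–Schwarz inequality yields $C_*\le1+C_*\delta/\gamma$. ∎

We also use non-stationary phase. On $\mathbb S$, the function $\theta\mapsto\theta\cdot y$ is stationary only at $\pm y/|y|$. For smooth $q$, the wave $Hq$ and its derivatives therefore satisfy
$$|\partial^\alpha Hq(y)|\le C(1+|y|)^{-\ell}\quad\text{if}\quad\operatorname{dist}\big(\pm y/|y|,\operatorname{supp}q\big)\ge c_0\ \text{ for both signs}.\tag{2.7}$$
The constant depends on $\alpha$, $\ell$, $c_0>0$ and finitely many derivatives of $q$.

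Put $A=H\varphi_e$ and $B=H\psi_e$, so that $A=B\circ\sigma_e$. When $e=e_n$, the product $\theta_1\theta_n$ is positive on $\pm\operatorname{supp}\psi_e$ and negative on $\pm\operatorname{supp}\varphi_e$. So in every direction at least one of $A$ and $B$ decays rapidly. By rotation,
$$|A(y)B(y)|\le C_\ell(1+|y|)^{-\ell}\qquad(y\in\mathbb R^n)\tag{2.8}$$
for every $e$. We can now bound the ghosts.

**Theorem 2.3.** *Let $f\in\mathcal L_L$ with $L<1$. For all $k>0$, $z\in\mathbb R^n$, $e\in\mathcal N_L$ and $\ell>0$,*
$$|I_k(z,e)|^2\le L^2+\frac{6\delta}\gamma+C_\ell\big(1+k\operatorname{dist}(z,\Gamma)\big)^{-\ell}.$$

*Proof.* Write $I=I(z,e)$, $A_z=A(\cdot-z)$ and $B_z=B(\cdot-z)$. Let $\rho$ be given by Lemma 2.1 for $\varphi=\varphi_{z,e}$. By (2.5),
$$\int_\Gamma\rho\overline{A_z}\,ds=1,\qquad\int_\Gamma\rho\overline{B_z}\,ds=I.\tag{2.9}$$
Choose the multiplier
$$m=(-e',e_n)\in\mathcal N_L,$$
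and put
$$c=m\cdot e=e_n^2-|e'|^2\in[\gamma,1],\qquad \Pi=\int_\Gamma(m\cdot\nu)|\rho|^2ds .$$
By (2.6), $\Pi\le1$. We estimate $\Pi$ more precisely from both sides.

*The upper bound.* We have $-m\cdot\theta\le c+\delta$ on $\operatorname{supp}\varphi_e$, and $m\cdot\theta\le c+\delta$ on $\operatorname{supp}\psi_e$. The density $|S\varphi|^2$ has total mass $1$. By the Cauchy–Schwarz inequality, at least $|I|^2$ of this mass lies in $\operatorname{supp}\psi_e$. Therefore
$$\int(m\cdot\theta)|S\varphi|^2ds\le1-(1-c)|I|^2+\delta,$$
and (2.6) gives
$$2\Pi\le1+c-(1-c)|I|^2+2\delta.\tag{2.10}$$

*The lower bound.* Put $p=\nu_n^2-|\nu'|^2$, so that $p\ge\gamma$. The choice of $m$ gives
$$2(m\cdot\nu)(e\cdot\nu)=2e_n^2\nu_n^2-2(e'\cdot\nu')^2\ge e_n^2(1+p)-|e'|^2(1-p)=c+p\ge c+\gamma .$$
Hence $(m\cdot\nu)^{-1}\le2(e\cdot\nu)/(c+\gamma)$. By Lemma 2.2,
$$\int_\Gamma\frac{|A_z|^2}{m\cdot\nu}\,ds\le\frac1\mu,\qquad\int_\Gamma\frac{|B_z|^2}{m\cdot\nu}\,ds\le\frac1\mu,\qquad\text{where }\ \mu=\frac{c+\gamma}2\Big(1-\frac\delta\gamma\Big)\le1.$$
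Since $m\cdot\nu\ge\gamma$, estimate (2.8) gives
$$E:=\int_\Gamma\frac{|A_z||B_z|}{m\cdot\nu}\,ds\le C_\ell\big(1+\operatorname{dist}(z,\Gamma)\big)^{-\ell}.$$

Now test $\rho$ against $A_z+IB_z$. By (2.9), the Cauchy–Schwarz inequality and $2|I|\le1+|I|^2$,
$$(1+|I|^2)^2\le\Pi\int_\Gamma\frac{|A_z+IB_z|^2}{m\cdot\nu}\,ds\le\Pi\,(1+|I|^2)\Big(\frac1\mu+E\Big).$$
Thus $\mu(1+|I|^2)\le\Pi+E$. Since $2\mu\ge c+\gamma-2\delta/\gamma$ and $|I|\le1$, we obtain
$$(c+\gamma)(1+|I|^2)\le2\Pi+2E+4\delta/\gamma.\tag{2.11}$$

When (2.10) is inserted into (2.11), all terms containing $c$ cancel, and
$$(1+\gamma)|I|^2\le1-\gamma+6\delta/\gamma+2E .$$
The result follows because $(1-\gamma)/(1+\gamma)=L^2$. ∎

Next we evaluate the image near the surface. For $z_0\in\Gamma$ define
$$\eta_k(z_0,e)=\sup_{x\in\Gamma}\frac{k\,|e\cdot(x-z_0)|}{(1+k|x-z_0|)^2},\qquad P(t)=\int_{\mathbb S}|\psi(\theta)|^2e^{2it\theta_n}ds(\theta).$$
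The number $\eta_k$ is small if $\Gamma$ is close to the plane $z_0+e^\perp$ within a few wavelengths of $z_0$. Note that $P(0)=1$.

**Theorem 2.4.** *Let $f\in\mathcal L_L$ with $L<1$. For all $k>0$, $z_0\in\Gamma$, $e\in\mathcal N_L$ and $|t|\le T$,*
$$|I_k(z_0+te/k,\,e)-P(t)|\le C_T\,\eta_k(z_0,e).$$

*Proof.* Translate so that $z_0=0$. Let $\rho$ correspond to $\varphi_{te,e}$. By (2.6) with $m=e_n$, we have $\|\rho\|_{L^2(\Gamma)}^2\le1/\gamma$. The wave
$$V(y)=B(y-te)-A(y+te)$$
vanishes on $e^\perp$. Since $\langle\varphi_{te,e},\varphi_{-te,e}\rangle=P(t)$, formula (2.5) gives
$$\int_\Gamma\rho\overline V\,ds=I(te,e)-P(t).$$

Let $y\in\Gamma$, and let $y_\perp$ be its projection onto $e^\perp$. The angle between $y$ and $\pm e$ is at least $\pi/2-2\arctan L$, so $|y_\perp|\ge\gamma|y|$. Every point of the segment from $y_\perp$ to $y$ thus has norm at least $\gamma|y|$, and its direction is at distance at least $\gamma$ from $\pm e$. Since $\delta<\gamma$, estimate (2.7) applies to $\nabla V$ along this segment, uniformly for $|t|\le T$. Hence
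$$|V(y)|\le C_T|e\cdot y|(1+|y|)^{-n-2}\le C_T\,\eta_1(0,e)(1+|y|)^{-n}.$$
It follows that $\|V\|_{L^2(\Gamma)}\le C_T\,\eta_1(0,e)$, which proves the theorem. ∎

### 2.3 The reconstruction

A Lipschitz surface need not have flat points at a prescribed scale, but it has them at one of boundedly many scales. This is a simple case of quantitative differentiation; see [2]. We include the proof.

**Lemma 2.5.** *For every $\eta>0$ there is $N=N(n,L,\eta)$ with the following property. For all $f\in\mathcal L_L$, $K>0$ and $x'\in\mathbb R^{n-1}$, there are $z_0\in\Gamma$, $e\in\mathcal N_L$ and $k\in\{K,K/2,\dots,K/2^N\}$ such that*
$$|z_0'-x'|\le2^N/K,\qquad\eta_k(z_0,e)<\eta .$$

*Proof.* Consider all $L$-Lipschitz functions with $f(0)=0$, bounded or not. They form a compact set under locally uniform convergence.

The quotient defining $\eta_k$ is at most $(1+k|x-z_0|)^{-1}$. This has two consequences. First, $\eta_k$ is continuous in $f$ when $z_0'$, $e$ and $k$ are fixed. Second, $\eta_k(z_0,\nu(z_0))\to0$ as $k\to\infty$ at every point of differentiability.

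By Rademacher's theorem, each $f$ therefore admits $|z_0'|\le1$, $e\in\mathcal N_L$ and an integer $j\ge0$ with $\eta_{2^j}(z_0,e)<\eta$. This condition is open in $f$, so a finite cover allows us to take $j\le N$. To finish, translate $(x',f(x'))$ to the origin and take $2^N/K$ as the unit of length. ∎

**Theorem 2.6.** *Let $L<1$. There are constants $N$ and $C$ such that the following holds for every $f\in\mathcal L_L$ and every $\varepsilon\le\varepsilon_0$.*

*(a) For every $K>0$, Algorithm 1 with $\mathcal K=\{K,K/2,\dots,K/2^N\}$ gives*
$$\|f^\star-f\|_\infty\le C/K .$$

*(b) With a single wave number $k$, we have $f^\star\to f$ locally uniformly as $k\to\infty$.*

*(c) Suppose that $\nabla f$ is uniformly continuous. With a single wave number $k\ge k_0$, we have $\|f^\star-f\|_\infty\le C/k$. The threshold $k_0$ depends on $f$ only through the modulus of continuity of $\nabla f$.*

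*Proof.* Our choice of $\delta$ gives $L^2+6\delta/\gamma\le\lambda^2$. If $|I_k^\varepsilon(z,e)|\ge\tau$, then $|I_k(z,e)|\ge\lambda+\varepsilon_0$. By Theorem 2.3, $k\operatorname{dist}(z,\Gamma)$ is then bounded. So there is a constant $M$ such that
$$|I_k^\varepsilon(z,e)|\ge\tau\quad\Longrightarrow\quad|z_n-f(z')|\le M/k.\tag{2.12}$$
Since $f$ is $L$-Lipschitz, it follows that $f^\star\ge f-M/\min\mathcal K$.

By Theorem 2.4 with $t=0$, there is $\eta_0>0$ such that $\eta_k(z_0,e)\le\eta_0$ implies $|I_k^\varepsilon(z_0,e)|\ge1-2\varepsilon_0=\tau$. If this happens for some $k\in\mathcal K$, then $z_0\in\mathcal B\cap\Gamma$, and
$$f^\star(x')\le f(x')+2L|x'-z_0'|\qquad\text{for all }x'.\tag{2.13}$$

Part (a) follows from (2.13) and Lemma 2.5. For (b), every point of differentiability belongs to $\mathcal B$ once $k$ is large, and such points are dense. For (c), let $\omega$ be a nondecreasing modulus of continuity of $\nabla f$. For every $r>0$ and $z_0\in\Gamma$,
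$$\eta_k(z_0,\nu(z_0))\le\max\{\omega(r),1/(kr)\}.$$
Hence $\Gamma\subset\mathcal B$ for $k\ge k_0$. ∎

In particular, two surfaces in $\mathcal L_L$ whose data differ by at most $\varepsilon_0$ at these $N+1$ wave numbers are within $2C/K$ of each other. Diffraction gratings are included, and Wood anomalies need not be avoided.

For small slopes one frequency always suffices, and the phase of the image gives accuracy below the wavelength. Fix a weight $\psi$ that is allowed for $L=1/2$, and put $b_0=\int\theta_n|\psi|^2ds>0$.

**Theorem 2.7.** *There are $c_0,C>0$, depending only on $n$ and $\psi$, with the following property. Let $f\in\mathcal L_L$, $L+\varepsilon\le c_0$ and $k>0$. For each $x'$, let $z=(x',z_n)$ maximize $\operatorname{Re}I_k^\varepsilon(z,e_n)$ on the vertical line through $x'$. Then*
$$\Big|z_n-\frac{\operatorname{Im}I_k^\varepsilon(z,e_n)}{2b_0k}-f(x')\Big|\le C\,\frac{L+\varepsilon}k .$$

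*Proof.* We use the constants of the class $\mathcal L_{1/2}$ and take $c_0$ small. Put $t=k(z_n-f(x'))$. We have $\eta_k(z_0,e_n)\le L$ for all $z_0\in\Gamma$. Theorem 2.4 therefore gives
$$|I_k^\varepsilon(z,e_n)-P(t)|\le C(L+\varepsilon)\qquad(|t|\le M).\tag{2.14}$$
At $t=0$ the real part is at least $1-C(L+\varepsilon)\ge\tau$. By (2.12) and continuity, a maximizer exists and satisfies $|t|\le M$. By (2.14), it also satisfies $1-\operatorname{Re}P(t)\le C(L+\varepsilon)$.

The function $1-\operatorname{Re}P(t)=2\int|\psi|^2\sin^2(t\theta_n)\,ds$ is positive for $t\ne0$ and has a nondegenerate minimum at $0$. Hence $t^2\le C(L+\varepsilon)$. Since $\operatorname{Im}P(t)=2b_0t+O(t^2)$, a second use of (2.14) gives
$$|\operatorname{Im}I_k^\varepsilon(z,e_n)-2b_0t|\le C(L+\varepsilon).\qquad∎$$

## 3 The RTM for sound-hard and penetrable rough surfaces

Inequality (2.6) is special to the Dirichlet condition. For the other two cases we use pulses, so that causality excludes ghosts *above* the surface. Locating a surface by the first arrival of a signal is the idea of the time-domain probe method [3].

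Let $L<1$. We consider the equation $u_{tt}+\mathcal Au=0$ in two cases.

- **(N)** $\mathcal A=-\Delta$ on $L^2(\Omega)$, with the Neumann condition.
- **(P)** $\mathcal A=-c^2\Delta$ on $L^2(\mathbb R^n,c^{-2}dx)$, where $c=1$ in $\Omega$ and $c=c_-\ne1$ below $\Gamma$. Here $c_->0$ is constant, and we also require $\delta<1/c_-$.

Fix $g\in C_c^\infty((1/2,1))$ and define the free pulses
$$a(y,t)=\int g(s)e^{-ist}A(sy)\,ds,\qquad b(y,t)=\int g(s)e^{-ist}B(sy)\,ds .$$
Put $[v,w]=i\int(v_t\bar w-v\bar w_t)\,dy$, and normalize $g$ so that the conserved quantity $[b,b]$ equals $1$. By non-stationary phase, $a$ and $b$ decay rapidly in $(y,t)$ outside any conic neighbourhood of their rays $y=t\theta$. Here $\theta\in\operatorname{supp}\varphi_e$ for $a$, and $\theta\in\operatorname{supp}\psi_e$ for $b$. Since $e\in\mathcal N_L$ and $\delta\le\gamma/12$, all these directions satisfy $|\theta_n|>L|\theta'|$.

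Take $R\ge\max\{f(0),0\}$. Let $\chi$ be a smooth function with bounded derivatives that vanishes for $y_n\le L|y'|+R+1$ and equals $1$ for $y_n\ge L|y'|+R+2$. Let $u$ be the solution such that $u-\chi a$ tends to zero in energy and in $L^2$ as $t\to-\infty$. Define
$$J(f,e)=\lim_{t\to+\infty}[u,\chi b].$$
This is the correlation of the echo with the outgoing pulse, taken far above the surface. The proof below shows that $u$ and the limit exist. They do not depend on $\chi$, because a change of $\chi$ alters $\chi a$ as $t\to-\infty$, and $\chi b$ as $t\to+\infty$, only by rapidly decaying terms.

The definition also makes sense for unbounded $f$, and for $f\equiv-\infty$, which means free space. The image at the point $z$ and wave number $k$ is obtained by translating and rescaling:
$$J_k(z,e)=J(f_{z,k},e),\qquad f_{z,k}(y')=k\big(f(z'+y'/k)-z_n\big).$$

**Lemma 3.1.** *Consider the $L$-Lipschitz functions with $f(0)\le0$, together with $f\equiv-\infty$, under locally uniform convergence. Then $J$ is jointly continuous in $f$ and $e\in\mathcal N_L$, and $J(-\infty,e)=0$. If $\Gamma=e^\perp$, then $J(f,e)=r_0$ for a number $r_0\ne0$ that does not depend on $e$.*

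*Proof.* Put $F=(\partial_t^2-\Delta)(\chi a)$ and $G=(\partial_t^2-\Delta)(\chi b)$. They are supported where $\chi$ is not locally constant, and the rays leave that set. Hence they are Schwartz functions of $(y,t)$, and they depend continuously on $e$. With $U(t)=\mathcal A^{-1/2}\sin(t\mathcal A^{1/2})$, we have $\|U(t)\|\le|t|$ and
$$u(t)=\chi a(t)-\int_{-\infty}^tU(t-s)F(s)\,ds .$$
Write $(\cdot,\cdot)$ for the $L^2$ inner product. Then $\frac d{dt}[u,\chi b]=-i(u,G)$, and $[u,\chi b]\to0$ as $t\to-\infty$. Therefore
$$J(f,e)=-i\int(\chi a(t),G(t))\,dt+i\iint_{s<t}\big(U(t-s)F(s),G(t)\big)\,ds\,dt.\tag{3.1}$$
When $f(0)\le0$ we can use one cutoff, with $R=0$, for all $f$. Then $f$ enters (3.1) only through $U$.

Let $f_j\to f$, let $w\in L^2$ be supported in $\operatorname{supp}\chi$, and let $\zeta>0$. The functions $v_j=(\mathcal A_j+\zeta)^{-1}w$ have bounded $H^1$ norms. In case (N), extend $v_j$ and $\nabla v_j$ by zero. The indicator functions of the domains converge almost everywhere. We may therefore pass to weak limits in the variational equation, with test functions in $C_c^\infty(\mathbb R^n)$, which are dense in the form domain of $\mathcal A$. This gives
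$$((\mathcal A_j+\zeta)^{-1}w,w)\to((\mathcal A+\zeta)^{-1}w,w)\qquad\text{for all }\zeta>0 .$$
The spectral measures of $w$ all have the same mass, so they converge weakly. By polarization, the integrand of (3.1) converges for each $(s,t)$. Dominated convergence proves continuity.

In free space $u=a$, so $J=[a,b]$. This is zero because the Fourier supports of $a$ and $b$ are disjoint.

Let $\Gamma=e^\perp$. In case (N) we have $u=a+b$ in $\Omega$, so $J=1$. In case (P), the reflected pulse is $b$ with $\psi_e$ replaced by $r\psi_e$, where $r$ is the Fresnel coefficient
$$r(\theta)=\frac{\theta\cdot e-\sqrt{c_-^{-2}-1+(\theta\cdot e)^2}}{\theta\cdot e+\sqrt{c_-^{-2}-1+(\theta\cdot e)^2}} .$$
As $t\to-\infty$, the reflected and transmitted pulses decay rapidly in their respective half-spaces, so this explicit solution is $u$. On $\operatorname{supp}\psi_e$ the coefficient $r$ is real and has the sign of $c_--1$. Hence $J=\int r|\psi_e|^2ds\ne0$, and this value is independent of $e$. ∎

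**Theorem 3.2.** *In cases (N) and (P), with $L<1$, there are constants $N$ and $C$, depending only on $n,L,\psi,g,c_-$, with the following property. Let $f\in\mathcal L_L$ and $K>0$. Suppose that the measured values satisfy $|J_k^\varepsilon-J_k|\le|r_0|/8$. Let $\mathcal B$ be the set of $z$ such that $|J_k^\varepsilon(z,e)|\ge|r_0|/2$ for some $e\in\mathcal N_L$ and some $k\in\{K,K/2,\dots,K/2^N\}$. Then*
$$\Big|\sup_{z\in\mathcal B}\big(z_n-L|x'-z'|\big)-f(x')\Big|\le\frac CK\qquad\text{for all }x' .$$

*Proof.* The set of pairs $(f,e)$ in Lemma 3.1 is compact. So there is $M$ such that $f(0)\le-M$ implies $|J(f,e)|\le|r_0|/4$. Every $z\in\mathcal B$ thus satisfies $z_n\le f(z')+2^NM/K$. This gives the upper bound for the supremum.

If $f(0)=0$ and $\eta_1(0,e)=0$, then $\Gamma=e^\perp$. By compactness, there is therefore $\eta_0>0$ such that $f(0)=0$ and $\eta_1(0,e)\le\eta_0$ imply $|J(f,e)-r_0|\le|r_0|/4$. Choose $N$ from Lemma 2.5 with $\eta=\eta_0$. Then every $x'$ is within $2^N/K$ of the projection of a point of $\mathcal B\cap\Gamma$. The supremum is thus at least $f(x')-2^{N+1}L/K$. ∎

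## 4 Sharpness of the results

We return to sound-soft surfaces. The first result shows that no method, linear or nonlinear, improves the orders in Theorem 2.6(a) and Theorem 2.7.

**Theorem 4.1.** *Let $L,\varepsilon\ge0$ and $K>0$. Consider any reconstruction from the data $\{S_k^\varepsilon:0<k\le K\}$. For some $f\in\mathcal L_L$ and some data with noise level $\varepsilon$, its uniform error is at least $(L+\varepsilon)/(5K)$.*

*Proof.* Translating the surface by $y\in\mathbb R^n$ replaces $S_k$ by $e^{-ik\theta\cdot y}S_ke^{ik\theta\cdot y}$. For the two planes $f=\pm\varepsilon/(2K)$, the operators are therefore within $\varepsilon$ of those for $f=0$. The same data are allowed for both planes, so the error is at least $\varepsilon/(2K)$ for one of them.

Next let $f=\frac L{3K}\cos(3Kx_1)$, which has period $p=2\pi/(3K)$. By periodicity, $S_k$ intertwines the multiplications by $e^{\pm ikp\theta_1}$ on $L^2(\mathbb S_-)$ and $L^2(\mathbb S_+)$. Since $|kp\theta_1|\le2\pi/3<\pi$, the function $e^{ikp\theta_1/2}$ is a uniform limit of polynomials in $e^{\pm ikp\theta_1}$. So $S_k$ is unchanged by a translation through half a period. Thus $f$ and $-f$ have identical data, and the error is at least $L/(3K)$ for one of them.

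Finally, $\max\{L/3,\varepsilon/2\}\ge(L+\varepsilon)/5$. ∎

The second result shows that ghosts of full strength appear as soon as the slope exceeds one. The ghost is the virtual image of one wall of a groove in the other wall.

**Theorem 4.2.** *Let $n=2$ and $L>1$. There are a function $f\in\mathcal L_L$ that is constant outside a compact set, a point $z\notin\Gamma$, and a direction $e$ with $|e_1|<e_2$, such that*
$$I_k(z,e)\to1\qquad\text{as }k\to\infty$$
*for every weight $\psi$ with $\delta$ sufficiently small.*

*Proof.* We may assume $L<\sqrt3$. Put $\alpha=2\arctan(1/L)\in(\pi/3,\pi/2)$, $r=2/\cos\alpha$ and $d(\vartheta)=(\sin\vartheta,\cos\vartheta)$. Define
$$f(x_1)=L\min\{|x_1|,2r\},\qquad z=d(3\alpha/2),\qquad e=d(3\alpha/2-\pi/2).$$
In the disc $|x|\le2r$, the surface consists of two walls $W_\pm$ in the directions $d(\pm\alpha/2)$. Let $R_\pm$ be the reflections in these walls. The point $z$ lies below $\Gamma$.

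Since $0<3\alpha/2-\pi/2<\alpha/2<\pi/4$, we have $|e_1|<e_2$, and the line $\Lambda_0=z+\mathbb Re$ is steeper than every chord of $\Gamma$. It therefore meets $\Gamma$ only at the point $p=d(\alpha/2)/\cos\alpha$ of $W_+$. The line $\Lambda_1=R_+\Lambda_0$ passes through $p$ and is perpendicular to $W_-$ at $R_+z=d(-\alpha/2)$. Within the disc, it meets $\overline\Omega$ only in the segment between these two points. That segment lies in $|x|\le r/2$.

Define four solutions of the Helmholtz equation by
$$A_0(x)=A(k(x-z)),\qquad A_1=A_0\circ R_+,\qquad A_2=A_1\circ R_-,\qquad A_3=A_2\circ R_+ .$$
The map $R_+R_-R_+$ is the reflection in the line through $0$ and $z$, whose normal is $e$. Hence $A_3(x)=B(k(x-z))$.

By (2.7), $A_0$ and $A_3$ decay rapidly outside a narrow double cone with vertex $z$ and axis $\Lambda_0$. Likewise, $A_1$ and $A_2$ decay rapidly outside a narrow double cone with vertex $R_+z$ and axis $\Lambda_1$. For small $\delta$, the first cone meets $\Gamma$ only near $p$, and the second misses $\overline\Omega\cap\{r\le|x|\le2r\}$.

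Take $\chi\in C_c^\infty(\{|x|<2r\})$ with $\chi=1$ for $|x|\le r$, and put
$$V=A_0-A_3-\chi(A_1-A_2).$$
On $W_+\cap\{|x|\le r\}$ we have $A_0=A_1$ and $A_2=A_3$, so $V=0$. On $W_-\cap\{|x|\le r\}$ we have $A_1=A_2$, so $V=A_0-A_3$, which is rapidly small there. On the rest of $\Gamma$, each term of $V$ is rapidly small. The function $(\Delta+k^2)V$ is supported in the annulus $r\le|x|\le2r$. Hence, for every $\ell$,
$$\|V\|_{L^2(\Gamma)}+\|(\Delta+k^2)V\|_{L^2(\Omega)}=O(k^{-\ell}).$$

Dilate by $k$ and apply (2.5) with $\varphi=q_-=\varphi_{z,e}$ and $q_+=-\psi_{z,e}$. The two inner products in (2.5) add up to $1-I_k(z,e)$. The norm of $\rho$ is bounded by (2.6) with $m=e_n$. The norm of $u$ grows at most like $k^3$ by (2.3). Therefore $1-I_k(z,e)=O(k^{-\ell})$ for every $\ell$. ∎

## 5 Conclusion

We have shown that a directionally weighted RTM functional recovers non-local and periodic Lipschitz surfaces of slope less than one to within a bounded number of wavelengths. The result is uniform in the height of the surface and holds at a fixed positive noise level. In the sound-soft case the order of the error is optimal, and the ghost bound behind it fails for every larger slope $L>1$.

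Several questions remain open. The case $L=1$ is not decided. The uniform bound $C/k$ from a single frequency is proved here only for small slopes, or for surfaces with uniformly continuous gradient. For general Lipschitz surfaces we use $N+1$ frequencies, and $N$ comes from a compactness argument. The sound-hard and penetrable results require pulses. Finally, Theorem 4.2 concerns the RTM image only, and does not exclude a stable nonlinear reconstruction of steeper surfaces.
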